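\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\Hd}{\operatorname{H.dim}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Boundaries of hyperbolic components]{A short proof that boundaries of bounded hyperbolic components have full dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be a bounded hyperbolic component, not of disjoint type, in the space of polynomials of degree $d\geq3$. Gao, Wang and Wang proved that the Misiurewicz maps at which $\partial\HH$ is locally connected have Hausdorff dimension $2d-2$, for every possible number of critical points in the Julia set. We give a short proof of this theorem and of its local form. It rests on a continuity lemma for limbs, a count of critical points, a slicing inequality, and an elementary estimate that replaces the theory of parabolic implosion.
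\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq3$. Write $\mathcal P_d$ for the space of monic centered polynomials of degree $d$, and $\mathcal C_d$ for its connectedness locus. Throughout, $\HH\subset\mathcal C_d$ is a hyperbolic component whose maps have $m$ attracting cycles in $\C$. We assume that $\HH$ is not of disjoint type, that is,
$$l_*:=d-1-m\geq1 .$$

Let $\mathfrak M_l$ be the set of $l$-Misiurewicz polynomials. Such a map has no indifferent cycle, it has exactly $l$ critical points in its Julia set (with multiplicity), and their $\omega$-limit sets contain no critical point. Let $\partial_{\rm LC}\HH$ be the set of points that have arbitrarily small open connected neighborhoods in $\partial\HH$. The local dimension $\Hd(E,g)$ is the infimum of $\Hd(E\cap\NN)$ over the neighborhoods $\NN$ of $g$.

We give a new proof of the main theorem of Gao, Wang and Wang \cite{GWW} and of its local refinement.

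\begin{thm}[{\cite[Theorem 1.2]{GWW}}]\label{main}
For $1\leq l\leq l_*$ we have $\Hd(\partial_{\rm LC}\HH\cap\mathfrak M_l)=2d-2$. In particular, $\Hd(\partial\HH)=2d-2$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{GWW}}]\label{main-local}
Some geometrically finite $g_0\in\partial\HH$ with $m$ parabolic cycles satisfies $\Hd(\partial_{\rm LC}\HH\cap\mathfrak M_l,g_0)=2d-2$ for all $1\leq l\leq l_*$.
\end{thm}

As in \cite{GWW}, we start from Milnor's parameterization $\Phi$ of $\HH$ by Blaschke products, and we let some zeros of these products reach the unit circle. The resulting divisor is called \emph{admissible} if the boundary zeros have disjoint orbits that stay away from these zeros and from cycles of low period (Definition \ref{adm}). This condition can be read off in the model.

\begin{thm}[Extension and local connectivity]\label{lc}
The map $\Phi$ extends continuously to every admissible divisor $D$. If $D$ has $l$ boundary zeros, then $\Phi(D)\in\partial_{\rm LC}\HH\cap\mathfrak M_l$.
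\end{thm}

Suppose that $D$ has $l_*$ boundary zeros. We call $\Phi(D)$ \emph{$s$-thick} if the boundary of each immediate attracting basin carries a suitable hyperbolic set of dimension greater than $s$ (Definition \ref{thick}).

\begin{thm}[Local dimension]\label{slice}
If $f$ is $s$-thick and $1\leq l\leq l_*$, then
$$\Hd(\partial_{\rm LC}\HH\cap\mathfrak M_l,f)\geq 2(d-1-l)+ls.$$
\end{thm}

In Section \ref{sec-large} we define a family $(f_\lambda)_{\lambda\in\D}$ in $\partial\HH$, in which all attracting cycles of $f_\lambda$ have multiplier $\lambda$.

\begin{thm}[Thick maps]\label{large}
Let $\omega$ be a root of unity of sufficiently large order $q$, and let $0<s<2q/(q+1)$. Then $f_\lambda$ is $s$-thick for some $\lambda\in\D$ arbitrarily close to $\omega$.
\end{thm}

The proof is shorter than the one in \cite{GWW} for four reasons.
\begin{itemize}
\item The retraction of the filled Julia set onto a Fatou component is jointly continuous in the point and the map (Lemma \ref{retract}). This gives an explicit continuous extension of $\Phi^{-1}$, and it lets us identify the limit maps by counting critical points. No stretching sequences or limits of internal rays are needed.
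\item An impression is connected, so it is a singleton as soon as its points are isolated. This local statement follows from the $\lambda$-lemma, without laminations.
\item The dimension is estimated on a set that lies in $\partial\HH$ by construction. Transversality and critical portraits are therefore unnecessary.
\item Large hyperbolic sets come from an estimate for one recursion (Lemma \ref{spiral}). We use no Fatou coordinates or horn maps, and we do not use Shishikura's theorem.
\end{itemize}
Our admissible divisors are defined differently from the $\HH$-admissible divisors of \cite{GWW}. We do not reprove the auxiliary theorems that are stated there for the latter class.

\vspace{5pt}
\noindent\textbf{Structure of the paper.} Section \ref{sec-poly} lists the results we quote and proves the continuity lemma. Section \ref{sec-adm} describes the limit maps at an admissible divisor. Theorems \ref{lc}, \ref{slice} and \ref{large} are proved in Sections \ref{sec-lc}, \ref{sec-slice} and \ref{sec-large}. They are combined in Section \ref{sec-main}.

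\vspace{5pt}
\noindent\textbf{Notes and references.} The overall plan is that of \cite{GWW}. From there we also take the divisor model, the impressions, the deduction of local connectivity from connected fibers, the gluing of conjugacies, and the use of ray pairs to keep a repeller on the boundary of a basin. No result of that paper is used. For the central component, Cao, Wang and Yin \cite{CWY1,CWY2} determine exactly where $\Phi$ extends, using puzzle techniques. The projection along limbs for a single map, and the persistence of accesses used in Lemma \ref{retract}, appear in \cite[\S3]{CWY2}.

Repelling systems near a parabolic point, and the H\"older transfer of dimension to parameter space, are due to Shishikura \cite{Sh}. The idea of using many petals and a single perturbation, with the exponent $2q/(q+1)$, comes from McMullen \cite{Mc}; see also Heinemann and Stratmann \cite{HS}. The slicing argument is the one behind Eilenberg's inequality \cite[Chapter 7]{Mat}.

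\section{Polynomial dynamics}\label{sec-poly}

\subsection{Quoted results}
We write $K(g)$ and $J(g)$ for the filled Julia set and the Julia set, and we use the basic theory in \cite{Mi1} freely. The next theorem is formulated as in \cite[\S2]{CWY1}.

\begin{thm}[Roesch--Yin \cite{RY}]\label{RY}
Let $g\in\mathcal C_d$, and let $U$ be a bounded Fatou component that is eventually mapped to an attracting or parabolic one. Then $U$ is a Jordan domain, and $K(g)\setminus U$ is a disjoint union of continua $L_x$, $x\in\partial U$, called limbs, with $L_x\cap\ov U=\{x\}$. Moreover:
\begin{enumerate}
\item If $L_x$ is trivial, that is $L_x=\{x\}$, then exactly one external ray lands at $x$. Otherwise two rays land at $x$ and separate $L_x\setminus\{x\}$ from $U$.
\item If $L_x$ is nontrivial, then the limb of $g^k(U)$ at $g^k(x)$ contains a critical point for some $k\geq0$.
\item Periodic points on $\partial U$ are repelling or parabolic. If $g^p(U)=U$, then $g^p|_{\partial U}$ is conjugate to $z\mapsto z^e$ on $\partial\D$ for some $e\geq2$.
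\end{enumerate}
\end{thm}

By (1), any other bounded Fatou component lies in a single limb, so its closure meets $\ov U$ in at most one point. We also use three standard facts.

\smallskip
\noindent\textbf{(F1) Rays} \cite[Expos\'e VIII]{DH}. Let $g\in\mathcal C_d$, and suppose that a rational ray lands at a pre-repelling point $x$. If the orbit of $x$ contains no critical point, then the closed ray moves holomorphically near $g$ and lands at the continuation of $x$. In all cases, as one sees by taking preimages, the closed ray of $g'$ converges uniformly to that of $g$ when $g'\to g$ within $\mathcal C_d$.

\smallskip
\noindent\textbf{(F2) Hyperbolic sets} \cite[\S\S1, 3]{Sh}. Let $X$ be a hyperbolic set of a holomorphic map $f$, that is, a compact, forward invariant, expanding set. There is $\epsilon>0$ such that, for $g$ uniformly close to $f$ near $X$ and for $x\in X$, exactly one point $h_g(x)$ has its $g$-orbit $\epsilon$-close to the $f$-orbit of $x$. The map $h_g$ is a conjugacy onto its image, and $h_g(x)$ is continuous in $(g,x)$. In $\mathcal P_d$ it is a holomorphic motion. Thus for each $\alpha<1$, all $g,g'$ close enough to $f$, and all $x,x'\in X$,
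\begin{equation}\label{holder}
|h_g(x)-h_{g'}(x)|\leq C\|g-g'\|,\qquad |x-x'|\leq C|h_g(x)-h_g(x')|^\alpha .
\end{equation}

\smallskip
\noindent\textbf{(F3) Non-recurrence.} Suppose that $g\in\mathcal C_d$ has no parabolic cycle and no recurrent critical point in $J(g)$. Then $g$ has no indifferent cycle, and every compact forward invariant subset of $J(g)$ without critical points is hyperbolic \cite{Ma}. The basin of infinity is a John domain \cite{CJY}. Hence the diameters of the bounded Fatou components tend to zero, and every homeomorphism of $\C$ that is conformal off $J(g)$ is affine \cite{JS}.

\subsection{Continuity of limbs}
Let $U$ be as in Theorem \ref{RY}, and let $\phi:\ov\D\to\ov U$ be an extended Riemann map. Its \emph{retraction} $r:K(g)\to\ov\D$ equals $\phi^{-1}$ on $U$ and equals $t$ on the limb at $\phi(t)$.

Let $g_n\to g$ in $\mathcal C_d$ and $a_n\to a$, where $a$ lies in a bounded attracting basin of $g$. Let $U_n\ni a_n$ and $U\ni a$ be the Fatou components of $g_n$ and $g$. Attraction to a cycle and escape to infinity are open conditions, so $(U_n,a_n)\to(U,a)$ in the Carath\'eodory sense. Hence any Riemann maps $\phi_n:(\D,0)\to(U_n,a_n)$ subconverge to a Riemann map $\phi:(\D,0)\to(U,a)$.

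\begin{lem}\label{retract}
In this situation, suppose that $\phi_n\to\phi$, and let $r_n,r$ be the retractions.
\begin{enumerate}
\item If $x\in\partial U$ is pre-repelling and its orbit contains no critical point, then its continuation $x_n$ lies on $\partial U_n$ for large $n$.
\item If $z_n\in K(g_n)$ and $z_n\to z$, then $r_n(z_n)\to r(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show more: there are arbitrarily small paths $\gamma$ in $U$ ending at $x$ that are uniform limits of paths $\gamma_n$ in $U_n$ ending at $x_n$. By taking preimages we may assume that an iterate $G$ of $g$ fixes $x$ and $U$. Let $G^{-1}$ be the local inverse at $x$. Take an arc $\alpha\subset U$ near $x$ from a point $y$ to $G^{-1}(y)$, and put $\gamma=\bigcup_{k\geq0}G^{-k}(\alpha)$. Perturb $\alpha$ to an arc $\alpha_n\subset U_n$ from $y$ to $G_n^{-1}(y)$. The path $\gamma_n=\bigcup_{k\geq 0} G_n^{-k}(\alpha_n)$ lies in the Fatou set, hence in $U_n$. It ends at $x_n$, and $\gamma_n\to\gamma$ by uniform contraction.

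(2) We have $z\in K(g)$, and the claim is clear if $z\in U$. So let $t=r(z)\in\partial\D$, and fix a small $\epsilon>0$. Points as in (1) are dense in $\partial U$, by Theorem \ref{RY}(3). Choose two of them, $x^\pm=\phi(t^\pm)$, with $t^\pm\in\D(t,\epsilon)$ on opposite sides of $t$. Form a closed curve $S\subset\widehat\C$ from a ray landing at each $x^\pm$, small paths $\gamma^\pm$ as above, and a compact arc in $U$ joining their initial points. We arrange that the part in $U$ lies in $\phi(\D\cap\D(t,2\epsilon))$. Then $S$ misses the limb containing $z$, and $S$ is not null-homotopic in $\widehat\C\setminus\{a,z\}$.

By (F1) and the proof of (1), the corresponding curves $S_n$ for $g_n$ converge uniformly to $S$. Hence $S_n$ separates $a_n$ from $z_n$ for large $n$. Beurling's estimate \cite[Chapter III]{GM} gives
$$\diam\phi_n^{-1}(\gamma_n^\pm)\leq C(\diam\gamma_n^\pm)^{1/2},$$
with $C$ independent of $n$ and of the paths. So if $\gamma^\pm$ were chosen small enough, then $r_n(S_n\cap K(g_n))\subset\D(t,3\epsilon)$ for large $n$. The set $r_n^{-1}(\ov\D\setminus\D(t,3\epsilon))$ is connected, contains $a_n$, and misses $S_n$. It therefore does not contain $z_n$.
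\end{proof}

\section{Admissible divisors}\label{sec-adm}

\subsection{Milnor's parameterization}
Let $f_0$ be the postcritically finite map in $\HH$, and let $V$ be the union of its critical orbits in $\C$. Put $\sigma=f_0|_V$ and $\delta(v)=\deg(f_0,v)$, so that $\sum_v(\delta(v)-1)=d-1$. Over $\HH$ the Julia set moves holomorphically, and the motion preserves external angles. Thus the Fatou component of $v$ has a continuation $U_{g,v}$ for $g\in\HH$. Fix rational angles $\theta_v$ whose rays land at points $\nu_v(g)\in\partial U_{g,v}$ with $g(\nu_v(g))=\nu_{\sigma(v)}(g)$.

A \emph{divisor} $D$ consists of an unordered $(\delta(v)-1)$-tuple $D_v$ in $\ov\D$ for each $v\in V$. Divisors form a compact space $\ov\DD$. Let $\DD$ be the set of those with all points in $\D$, and put $\partial\DD=\ov\DD\setminus\DD$. We write $D=(B,Q)$, where $Q\subset V\times\partial\D$ lists the points of $D$ on the circles, and
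$$B(v,z)=(\sigma(v),B_v(z)),\qquad B_v(z)=z\prod_{b\in D_v,\ |b|<1}\frac{1-\bar b}{1-b}\cdot\frac{z-b}{1-\bar bz}.$$
As $b\to\xi\in\partial\D\setminus\{1\}$, the factor belonging to $b$ tends to $1$ locally uniformly off $\xi$. So if $Q$ contains no point $(v,1)$, then
\begin{equation}\label{conv}
(B',Q')\to(B,Q)\quad\Longrightarrow\quad B'\to B\ \text{ locally uniformly off } Q.
\end{equation}

A \emph{marked map} is a pair $(g,a)$ with $g\in\HH$, $a_v\in U_{g,v}$ and $g(a_v)=a_{\sigma(v)}$. Let $\phi_v:(\D,0)\to(U_{g,v},a_v)$ be the Riemann map with $\phi_v(1)=\nu_v(g)$. The maps $B_v=\phi_{\sigma(v)}^{-1}\circ g\circ\phi_v$ determine a point of $\DD$.

\begin{thm}[Milnor {\cite[\S\S4--5]{Mi2}}]
This correspondence is a homeomorphism from the space of marked maps onto $\DD$.
\end{thm}

We denote its inverse by $\Phi$, and we omit the marking when it plays no role. Milnor states the theorem for $\HH$ itself, with $\phi_v$ centered at the conformal barycenter of the zeros when $v$ is aperiodic. The version above follows by composing each such $\phi_v$ with a disk automorphism fixing $1$, which depends continuously on the data.

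Let $\OO_\epsilon(D)\subset\ov\DD$ be the open set obtained by moving each point of $D$ by less than $\epsilon$. The \emph{impression} of $D\in\partial\DD$ is
$$I(D)=\bigcap_{\epsilon>0}\ov{\Phi(\OO_\epsilon(D)\cap\DD)}\subset\ov\HH\times\C^V .$$
It is a nested intersection of continua, hence a continuum. It consists of the limits of the sequences $\Phi(D_n)$ with $D_n\in\DD$ and $D_n\to D$.

\subsection{A separating graph}
By Theorem \ref{RY}, any two bounded Fatou components of $f_0$ are separated by two rational rays with a common landing point. Choose a finite set $\Theta\supset\{\theta_v\}$ of rational angles whose closed rays separate all the components of $f_0^{-1}(\bigcup_vU_{f_0,v})$ from each other. For $g\in\mathcal C_d$, let $\Gamma(g)$ be the union of the closed rays with angles in $\Theta$.

For $g\in\HH$, let $Y_v(g)$ be the component of $\C\setminus\Gamma(g)$ containing $U_{g,v}$. These components are distinct, and
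\begin{equation}\label{Y}
Y_v(g)\cap g^{-1}\Big(\bigcup_uU_{g,u}\Big)=U_{g,v}\qquad(g\in\HH).
\end{equation}
The component $Y_v(g)$ can be specified by the angle of a ray that it contains, and this angle can be taken independent of $g\in\HH$.

Call $f\in\ov\HH$ \emph{tame} if the rays with angles in $\Theta$ land at pre-repelling points whose orbits contain no critical point. By (F1), $\Gamma$ then moves holomorphically near $f$. So the disjoint domains $Y_v(g)$ and the points $\nu_v(g)$ are defined, and move continuously, for all $g$ near $f$.

Only finitely many periodic points on $\bigcup_v\partial U_{f_0,v}$ have nontrivial limbs, by Theorem \ref{RY}(2). Fix $M_0\geq|V|!$ that bounds their periods and the eventual periods of the angles in $\Theta$. Put $M=|V|M_0$.

\begin{defi}\label{adm}
Let $D=(B,Q)\in\partial\DD$. A point of $V\times\partial\D$ is \emph{long} if its $B$-orbit contains no periodic point of period at most $M$. It is \emph{free} if it is long and its orbit, the point itself included, misses $Q$. The divisor $D$ is \emph{admissible} if:
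\begin{enumerate}
\item[(A1)] each cycle of $\sigma$ contains a vertex $v$ with $\deg B_v\geq2$, and $B_v'(0)\neq0$ for every aperiodic $v$;
\item[(A2)] $Q$ consists of points $\xi_j\in\{v_j\}\times\partial\D$, $1\leq j\leq l$, of multiplicity one and with pairwise disjoint orbits;
\item[(A3)] the closure of $\bigcup_{k\geq1}B^k(Q)$ consists of free points.
\end{enumerate}
\end{defi}

By (A3), each $\xi_j$ is long and not periodic. In particular $\xi_j\neq(v_j,1)$, so \eqref{conv} applies.

\subsection{The maps in the impression}
Let $D=(B,Q)$ be admissible, and let $(f,a)=\lim\Phi(D_n)\in I(D)$. Write $g_n$ for the polynomial and $B_n$ for the Blaschke products of $D_n$. By \eqref{conv} and (A1), each $a_v$ is eventually mapped to an attracting periodic point of $f$. Its Fatou component $U_v$ is the Carath\'eodory limit of $U_{g_n,v}$. The $U_v$ are distinct, since a path from $a_u$ to $a_v$ in one of them would lie in $U_{g_n,v}$ for large $n$.

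Along a subsequence, the Riemann maps converge to Riemann maps $\phi_v$ of $U_v$. Putting $\phi(v,z)=\phi_v(z)$, we have $f\circ\phi=\phi\circ B$ on $V\times\ov\D$. For $t\in\{v\}\times\partial\D$, let $L(t)$ be the limb of $U_v$ at $\phi(t)$.

\begin{pro}\label{structure}
The map $f$ is tame and belongs to $\partial\HH\cap\mathfrak M_l$. Its critical points outside $\bigcup_vU_v$ are the simple critical points $c_j=\phi(\xi_j)\in Y_{v_j}(f)$. The limb at every free point is trivial, and $\phi$ maps every compact forward invariant set of free points to a hyperbolic set.
\end{pro}

\begin{proof}
\textbf{Step 1. Long points.} Suppose that $\phi(t)$ has period $k$. The points $B^{ik}(t)$, $0\leq i\leq|V|$, have the same image under $\phi$, and two of them lie on the same circle. These two coincide, so $t$ is eventually periodic with period at most $|V|k$. Hence \emph{the image of a long point is never mapped to a cycle of period at most $M_0$}.

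A common boundary point of two different periodic components $U_u,U_v$ is unique, so it is fixed by $f^{|V|!}$. Therefore \emph{long points with disjoint orbits have images with disjoint orbits}.

\smallskip
\textbf{Step 2. If $t$ is long and $L(t)$ is nontrivial, then the orbit of $\phi(t)$ contains a critical point or a parabolic periodic point.} Suppose that it contains no critical point. Then two rays land at each of its points, so every $L(B^k(t))$ is nontrivial. By Theorem \ref{RY}(2), $L(B^k(t))$ contains a critical point for infinitely many $k$. Only finitely many limbs contain critical points, so some $B^k(t)$ is periodic.

Let $x=\phi(B^k(t))\in\partial U_u$. If $x$ were repelling, its continuation would lie on $\partial U_{g_n,u}$ by Lemma \ref{retract}(1), and two rays would land there by (F1). Its period would then be at most $M_0$, contrary to Step 1. So $x$ is parabolic.

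\smallskip
\textbf{Step 3. Counting critical points.} Take a small disk around $\xi_j$. For large $n$ the derivative $B_n'$ has one double pole in this disk, and on its boundary $B_n'$ converges to $B'$, which has no zero or pole in the disk. So $B_n'$ has two zeros there. They are symmetric about the circle and do not lie on it. Thus $g_n$ has a critical point in $U_{g_n,v_j}$ whose retraction tends to $\xi_j$. Along a subsequence these points converge to a critical point $c_j$ of $f$, and Lemma \ref{retract}(2) gives $c_j\in L(\xi_j)$.

If $L(\xi_j)$ is trivial, then $\phi(\xi_j)$ is critical. Otherwise Step 2 applies. In either case we obtain a critical point $e_j$ that either lies on the orbit of $\phi(\xi_j)$, or lies in the immediate basin of a parabolic cycle on that orbit. By (A2) and Step 1 the $e_j$ are distinct, and none of them is in $\bigcup_vU_v$. That union contains $\sum_v(\deg B_v-1)=d-1-l$ critical points. So $e_1,\dots,e_l$ are simple, and they are all the remaining critical points.

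Every parabolic cycle attracts a critical point. Consequently all parabolic cycles, and all critical points in $J(f)$, lie on the orbits of the points $\phi(\xi_j)$. By Step 1, these orbits are disjoint from the orbits of the landing points in $\Gamma(f)$. Hence $f$ is tame.

\smallskip
\textbf{Step 4. Locating the critical points.} The graph $\Gamma(f)$ contains no $a_v$ and no critical point. Passing to the limit from $g_n$, we get $U_v\subset Y_v(f)$ and $c_j\in Y_{v_j}(f)$. Since also $c_j\in L(\xi_j)$, the point $c_j$ is in no $U_v$. So $c_j=e_i$ for some $i$.

There is a point $t\in\{u\}\times\partial\D$ on the orbit of $\xi_i$ such that either $e_i=\phi(t)$, or $t$ is periodic and $e_i$ lies in a parabolic component with $\phi(t)$ on its boundary. As $\phi(t)\notin\Gamma(f)$, in both cases $e_i\in Y_u(f)\cap L(t)$. The domains $Y_v(f)$ are disjoint, and so are the limbs of $U_u$. Hence $u=v_j$ and $t=\xi_j$. Now (A2) gives $i=j$, and $\xi_j$ is not periodic, so $c_j=e_j=\phi(\xi_j)$. This holds for every $j$. In particular, $f$ has no parabolic cycle.

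\smallskip
\textbf{Step 5. Free points.} If $t\in\{u\}\times\partial\D$ and $\phi(t)=c_j$, then $\ov{Y_u(f)}$ meets $Y_{v_j}(f)$. So $u=v_j$ and $t=\xi_j$. Thus the image of a free point is never critical, and its limb is trivial by Step 2. By (A3), the $\omega$-limit set of $c_j$ contains no critical point. The remaining assertions follow from (F3).
\end{proof}

\section{Boundary extension and local connectivity}\label{sec-lc}

Fix an admissible divisor $D$ and $(f,a)\in I(D)$. By (A1), for $g$ near $f$ the equations $g(a_v)=a_{\sigma(v)}$ have a unique solution $a(g)$ near $a$. Choose a ball $\NN$ around $f$ on which $\Gamma(g)$, $a_v(g)\in Y_v(g)$ and the critical points $c_j(g)\in Y_{v_j}(g)$ move holomorphically. We also require that the points $a_v(g)$ and all other critical points remain in bounded attracting basins.

For $g\in\NN\cap\ov\HH$, let $U_{g,v}$ be the Fatou component of $a_v(g)$. When $g\in\HH$ this agrees with the earlier notation. Indeed, \eqref{Y} shows this first for periodic $v$, and then for the other $v$ by induction.

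Normalize the Riemann map $\phi_{g,v}:(\D,0)\to(U_{g,v},a_v(g))$ so that its retraction satisfies $r_{g,v}(\nu_v(g))=1$. By Lemma \ref{retract}(2), this normalization passes to limits. Hence $\phi_{g,v}$ is continuous in $g$, and
\begin{equation}\label{joint}
r_{g,v}(z)\ \text{ is jointly continuous in } g\in\NN\cap\ov\HH\text{ and } z\in K(g).
\end{equation}
In particular, $\phi_f$ is the map $\phi$ of Proposition \ref{structure}.

\subsection{Extension of the inverse}
Let $\pi(g)_v$ be the tuple of the points $r_{g,v}(z)$, where $z$ runs through $g^{-1}(a_{\sigma(v)}(g))\cap Y_v(g)$ with multiplicity, and one copy of $0$ is removed.

\begin{lem}\label{pi}
The map $\pi:\NN\cap\ov\HH\to\ov\DD$ is continuous, and $\pi^{-1}(\partial\DD)=\NN\cap\partial\HH$. For $g\in\NN\cap\partial\HH$ and $D'\in\partial\DD$, we have $\pi(g)=D'$ if and only if $(g,a(g))\in I(D')$.
\end{lem}

\begin{proof}
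The points $z$ move continuously, and they never cross $\Gamma(g)$ because they lie in bounded Fatou components. So $\pi$ is continuous by \eqref{joint}. For $g\in\HH$ we have $\pi(g)=\Phi^{-1}(g,a(g))$ by \eqref{Y}. The other assertions follow by taking limits.
\end{proof}

\subsection{Impressions are singletons}
Let $\Lambda$ be a compact forward invariant set of free points. It is hyperbolic for $B$, and it misses $Q$. By \eqref{conv} and (F2), for $D'=(B',Q')$ near $D$ there is a conjugacy $H_{B'}$ from $\Lambda$ to a $B'$-invariant set. It takes values in $V\times\partial\D$, by symmetry and uniqueness. Let $h_g$ be the motion of the hyperbolic set $\phi_f(\Lambda)$.

\begin{lem}\label{shadow}
Let $D'=(B',Q')$ be admissible and close to $D$, and let $(g,a(g))\in I(D')$ with $g$ close to $f$. Then $\phi_g\circ H_{B'}=h_g\circ\phi_f$ on $\Lambda$. If $\xi'\in Q'$ is close to $\xi_j$, then $\phi_g(\xi')=c_j(g)$.
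\end{lem}

\begin{proof}
Suppose that $g\to f$ and $t'\to t\in\Lambda$. By \eqref{joint}, every limit of $\phi_g(t')$ lies in $L(t)=\{\phi_f(t)\}$. By compactness, $\phi_g\circ H_{B'}$ is therefore uniformly close to $\phi_f$ on $\Lambda$. It semiconjugates $B$ to $g$, so the first claim follows from the uniqueness in (F2).

By Proposition \ref{structure}, $\phi_g(\xi')$ is a critical point in $J(g)\cap Y_{v_j}(g)$. It is thus some $c_i(g)$ with $v_i=v_j$. By \eqref{joint}, the retraction of $c_i(g)$ is close to $\xi_i$. Hence $i=j$.
\end{proof}

\begin{pro}\label{single}
The impression of an admissible divisor is a single point.
\end{pro}

\begin{proof}
Since $I(D)$ is connected, it suffices to show that an arbitrary point $(f,a)$ is isolated in it. Let $\Lambda$ be the closure in (A3). After shrinking $\NN$, consider the analytic set
$$\mathcal Z=\{g\in\NN:\ g(c_j(g))=h_g(f(c_j))\ \text{ for } 1\leq j\leq l\}.$$
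All critical orbits are bounded on $\mathcal Z$, so $\mathcal Z\subset\mathcal C_d$. Let $(g,a(g))\in I(D)$ be close to $(f,a)$. Lemma \ref{shadow} with $D'=D$ gives $g\in\mathcal Z$. Analytic sets are locally connected, so $g$ is joined to $f$ by a finite chain of holomorphic disks in $\mathcal Z$.

Over each disk, the B\"ottcher coordinates give a holomorphic motion of the basin of infinity. It extends to a motion of $\C$ \cite{Sl}. We obtain an isotopy from the identity to a homeomorphism $h$ of $\C$. This $h$ is the B\"ottcher conjugacy on $\C\setminus K(f)$, and by continuity it conjugates $f|_{J(f)}$ to $g|_{J(g)}$. The marked points stay in the Fatou set along the chain, so $h(U_{f,v})=U_{g,v}$.

The map $h$ preserves rays, hence limbs, and it sends $\nu_v(f)$ to $\nu_v(g)$. So the circle homeomorphisms $\phi_{g,v}^{-1}\circ h\circ\phi_{f,v}$ preserve orientation, fix $1$, and together commute with $B$. They therefore fix all iterated preimages of the points $(v,1)$. These preimages are dense, so the homeomorphisms are the identity.

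We may thus replace $h$ on $U_{f,v}$ by the conformal map $\phi_{g,v}\circ\phi_{f,v}^{-1}$ without changing its boundary values. Every other bounded Fatou component $U$ is mapped conformally onto some $U_{f,v}$ by an iterate of $f$. The same iterate of $g$ maps $h(U)$ conformally onto $U_{g,v}$. By pulling back, we make $h$ conformal on $U$ as well, again with the same boundary values.

By (F3), the new map is a homeomorphism, and it is affine. It is $z+o(1)$ at infinity, so it is the identity. Hence $g=f$.
\end{proof}

We write $\Phi(D)$ for the point of $I(D)$. The sets $\ov{\Phi(\OO_\epsilon(D)\cap\DD)}$ shrink to this point, and they contain $I(D')$ for every $D'\in\OO_\epsilon(D)\cap\partial\DD$. So the extension of $\Phi$ to the admissible divisors is continuous. Moreover, $\pi(\Phi(D'))=D'$ for admissible $D'$ near $D$.

\begin{proof}[Proof of Theorem \ref{lc}]
Only local connectivity at $f=\Phi(D)$ remains to be shown. For small $\epsilon$, put $\OO=\OO_\epsilon(D)\cap\partial\DD$ and $\mathcal W=\pi^{-1}(\OO)$. The set $\OO$ is the union over $j$ of the subsets where the point near $\xi_j$ stays on its circle. Each of these is connected and contains $D$, so $\OO$ is connected.

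By Lemma \ref{pi}, $\mathcal W$ is an open neighborhood of $f$ in $\partial\HH$. The fiber of $\pi$ over $D'\in\OO$ is the projection of $I(D')$ to $\mathcal P_d$, which is a continuum. Thus $\mathcal W$ lies in a compact subset of $\NN$, and $\diam\mathcal W\to0$ as $\epsilon\to0$. It follows that $\pi:\mathcal W\to\OO$ is a closed continuous surjection with connected fibers. Hence $\mathcal W$ is connected.
\end{proof}

\section{Local Hausdorff dimension via slicing}\label{sec-slice}

\begin{defi}\label{thick}
Let $D$ be admissible with $l_*$ boundary points, and let $s>0$. The map $f=\Phi(D)$ is \emph{$s$-thick} if there is a compact forward invariant set $\Lambda$ of free points such that each cycle of $\sigma$ contains a vertex $u$ with
$$\Hd\phi_f\big(\Lambda\cap(\{u\}\times\partial\D)\big)>s .$$
\end{defi}

\begin{proof}[Proof of Theorem \ref{slice}]
Put $k=2(d-1-l)$ and fix $\alpha<1$. Take a small ball $\NN$ around $f$ on which \eqref{holder} holds for $X=\phi_f(\Lambda)$. Take $\epsilon$ so small that $\Phi$ sends the admissible divisors in $\OO_\epsilon(D)$ into $\NN$, and that Lemma \ref{shadow} applies to them.

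\smallskip
\textbf{Step 1. A family of admissible divisors.} For $j\leq l$, let $u_j$ be the vertex given by Definition \ref{thick} in the cycle on which $v_j$ lands. By Frostman's lemma \cite[Chapter 8]{Mat}, the set $\phi_f(\Lambda\cap(\{u_j\}\times\partial\D))$ carries a nonzero finite measure $\mu_j$ with $\mu_j(\D(x,\rho))\leq\rho^s$ for all $x,\rho$. We identify this set with its preimage on the circle $\{u_j\}\times\partial\D$.

The support of $\mu_j$ is uncountable, so it contains a point $t_j^0$ that is not on the orbit of $Q$. Choose $\xi_j^0$ within $\epsilon/2$ of $\xi_j$, and $n_j\geq 1$, with $B^{n_j}(\xi_j^0)=t_j^0$. The orbit of $\xi_j^0$ misses $Q$. Restrict $\mu_j$ to a small neighborhood $\Lambda_j$ of $t_j^0$ in $\Lambda$, and put $\mu=\mu_1\times\dots\times\mu_l$.

Besides $\xi_1,\dots,\xi_l$, the divisor $D$ has $d-1-l$ points. These are $\xi_{l+1},\dots,\xi_{l_*}$ and one interior point over each cycle, so they are distinct. Let $b$ range over the configurations in $V\times\D$ very close to these points. This gives an open set $\mathcal T\subset\mathbb R^k$. Let $B_b$ be the Blaschke products defined by $b$.

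By \eqref{conv}, $B_b$ is close to $B$ near $\Lambda$ and near the orbits of the $\xi_j^0$. So for $t=(t_j)\in\prod_j\Lambda_j$ there is a unique point $\xi_j(b,t)$ near $\xi_j^0$ with
$$B_b^{n_j}(\xi_j(b,t))=H_{B_b}(t_j).$$
It lies on the circle and depends continuously on $b$. Let $D(b,t)\in\OO_\epsilon(D)$ consist of $b$ and the $l$ points $\xi_j(b,t)$.

Grand orbits are countable and the $\mu_j$ have no atoms. So for $\mu$-almost every $t$ the orbits of $t_1,\dots,t_l$ are disjoint, and we consider only such $t$. Then $D(b,t)$ satisfies (A1) and (A2). It satisfies (A3) because $H_{B_b}(\Lambda)$ has no cycle of period at most $M$ and, for small $\epsilon$, contains none of the $\xi_j(b,t)$. By Theorem \ref{lc},
$$E_t:=\{\Phi(D(b,t)):b\in\mathcal T\}\subset\NN\cap\partial_{\rm LC}\HH\cap\mathfrak M_l .$$

\smallskip
\textbf{Step 2. Two properties of the slices.} The map $b\mapsto\Phi(D(b,t))$ is continuous, and it is injective because $\pi$ recovers $b$. So $E_t$ contains a topological $k$-cube. By Szpilrajn's theorem \cite[Theorem VII.2]{HW}, its $k$-dimensional Hausdorff content is positive.

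Put $x_j=\phi_f(t_j)$. By Lemma \ref{shadow}, every $g\in E_t$ satisfies $g^{n_j}(c_j(g))=h_g(x_j)$. The left side is a Lipschitz function of $g\in\NN$. Hence for $g\in E_t$ and $g'\in E_{t'}$,
$$|h_g(x_j)-h_g(x_j')|\leq|h_g(x_j)-h_{g'}(x_j')|+|h_{g'}(x_j')-h_g(x_j')|\leq C\|g-g'\| .$$
By \eqref{holder}, it follows that
\begin{equation}\label{transfer}
|x_j-x_j'|\leq C\|g-g'\|^\alpha .
\end{equation}

\smallskip
\textbf{Step 3. Integration.} Choose $c>0$ and a set $A$ of positive outer $\mu$-measure such that $E_t$ has content at least $c$ for $t\in A$. Cover $\bigcup_tE_t$ by sets $S_i$ of diameters $\rho_i$. Let $A_i$ be the closure of $\{t:E_t\cap S_i\neq\emptyset\}$. By \eqref{transfer}, $\mu(A_i)\leq C\rho_i^{\alpha ls}$. On $A$ we have $\sum_i\rho_i^k\mathbf 1_{A_i}\geq c$. Integrating gives
$$0<c\,\mu^*(A)\leq C\sum_i\rho_i^{k+\alpha ls}.$$
Thus $\Hd\bigcup_tE_t\geq k+\alpha ls$. Since $\NN$ is arbitrarily small and $\alpha<1$ is arbitrary, the theorem follows.
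\end{proof}

\section{Large hyperbolic sets on the boundaries of attracting domains}\label{sec-large}

\subsection{The family $f_\lambda$ and its parabolic limits}
In each cycle of $\sigma$ choose a vertex $w$ with $\delta(w)\geq2$. For $\lambda\in\D$, let $B_w$ have the single free zero $-\lambda(1-\bar\lambda)/(1-\lambda)$, so that $B_w'(0)=\lambda$. Let all other $B_v$ be the identity. The return maps of the periodic circles are conjugate to $z\mapsto z^2$, so the systems $B$ for different $\lambda$ are conjugate on $V\times\partial\D$.

For $\lambda=0$, choose $\delta(v)-\deg B_v$ points on each circle $\{v\}\times\partial\D$. Take them strictly preperiodic, landing on $l_*$ different cycles of period greater than $M$. Transport them to every $\lambda$ by the conjugacy. This gives admissible divisors $D_\lambda$, and we put $f_\lambda=\Phi(D_\lambda)$.

Let $P$ bound the preperiods and periods of these $l_*$ points and of the angles in $\Theta$. For $g\in\mathcal C_d$, let $\Gamma'(g)$ be the union of all closed rays whose angles have preperiod and period at most $P$. The cycle on which $c_j(f_\lambda)$ lands has trivial limbs, so exactly one ray lands at each of its points. Hence all rays landing at $c_j(f_\lambda)$ belong to $\Gamma'(f_\lambda)$.

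Let $Y_v'(f_\lambda)$ be the component of $\C\setminus\Gamma'(f_\lambda)$ containing $U_{f_\lambda,v}$. Since $\pi(f_\lambda)=D_\lambda$, every preimage of $a_{\sigma(v)}$ in $Y_v(f_\lambda)\setminus U_{f_\lambda,v}$ lies in one of the limbs $L(\xi_j)$ with $v_j=v$. These limbs are cut off by $\Gamma'(f_\lambda)$. Therefore
\begin{equation}\label{Yprime}
Y_v'(f_\lambda)\cap f_\lambda^{-1}(U_{f_\lambda,\sigma(v)})=U_{f_\lambda,v}.
\end{equation}

\begin{lem}\label{limit}
Let $\omega\neq1$ be a root of unity of order $q$. Suppose that $\lambda_n\to\omega$ and $f_{\lambda_n}\to g$. Then $g$ is geometrically finite and has exactly $m$ parabolic cycles. They are the limits of the attracting cycles, they have the same periods, and each of their points has exactly $q$ petals.

If $q>P$, then the landing points in $\Gamma'(g)$ and the critical points in $J(g)$ are pre-repelling, and $\Gamma'(f_{\lambda_n})\to\Gamma'(g)$.
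\end{lem}

\begin{proof}
A limit of attracting points of period $p$ is a simple root of $g^p(z)=z$, because $\omega\neq1$. So the attracting cycles neither collapse nor merge. They converge to $m$ cycles of multiplier $\omega$.

The preperiodic relations of $c_1,\dots,c_{l_*}$ pass to the limit, so at most $m$ critical points of $g$ have infinite orbits. Every cycle of petals attracts such a critical point. Hence each of the $m$ cycles has just one cycle of petals, there is no other parabolic cycle, and the critical points in $J(g)$ are preperiodic.

A periodic ray landing at one of these parabolic points has period divisible by $q$. So if $q>P$, the rays of $\Gamma'(g)$ land at pre-repelling points, and (F1) gives the convergence. The critical points in $J(g)$ are limits of the points $c_j(f_{\lambda_n})\in\Gamma'(f_{\lambda_n})$, so they are among these landing points.
\end{proof}

\subsection{A spiral estimate}
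Fix $0<\eta<1$. For a large integer $N$, put
$$\kappa=\exp\big(i/N-N^{\eta-2}\big),\qquad j_0=\lfloor N/32\rfloor,\qquad j_1=\lfloor N^{2-\eta}\rfloor .$$
The orbits of $W\mapsto\kappa W-1$ that start near $0$ spiral slowly toward a fixed point at distance about $N$. In one turn they gain about $N^\eta$. The next lemma says that errors of size $O(1/|W|)$, which add up to $O(\log N)$ per turn, do not spoil this.

\begin{lem}\label{spiral}
Let $C\geq1$ and $R\geq4C$. Suppose that $W_{j+1}$ is defined whenever $|W_j|\geq R$, and that then $|W_{j+1}-\kappa W_j+1|\leq C/|W_j|$. Let $W_0$ range over a fixed bounded subset of $\{\Re W\leq-R\}$. For large $N$, uniformly in $W_0$:
\begin{enumerate}
\item $\Re W_j\leq\Re W_0-j/2$ for $0\leq j\leq j_0$;
\item $\frac14jN^{\eta-1}\leq|W_j|\leq3N$ for $j_0\leq j\leq j_1$;
\item $\sum_{j\leq j_1}|W_j|^{-2}=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
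While $R\leq|W_j|\leq3N$, the modulus changes by at most $2$ in each step. While $R\leq|W_j|\leq N/8$, the real part decreases by at least $1/2$ in each step, since $|\kappa-1|\leq2/N$. This proves (1).

Consider a block of at most $j_0$ consecutive terms with $R\leq|W_j|\leq3N$. Either all of them have modulus greater than $N/16$, or all of them have modulus at most $N/8$. In the second case their real parts are at least $1/2$ apart, and $|W_j|\geq\max(1,|\Re W_j|)$. In both cases
\begin{equation}\label{block}
\sum_{\text{block}}|W_j|^{-1}=O(\log N).
\end{equation}

Let $W_*=1/(\kappa-1)$ be the fixed point of $W\mapsto\kappa W-1$. Then $|W_*|/N\to1$. We prove (2) by induction. Let $j_0\leq j\leq j_1$, and assume that $R\leq|W_i|\leq3N$ for all $i<j$. Since $|\kappa|^j\leq1-\frac12jN^{\eta-2}$, summing the errors with \eqref{block} gives
\begin{align*}
|W_j-W_*|&\leq|\kappa|^j(|W_*|+|W_0|)+C\sum_{i<j}|W_i|^{-1}\\
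&\leq|W_*|-\tfrac12|W_*|\,jN^{\eta-2}+O\Big(\frac jN\log N\Big)\ \leq\ |W_*|-\tfrac14jN^{\eta-1}.
\end{align*}
This yields both bounds in (2). In particular $|W_j|\geq R$, so the induction continues.

For (3), the terms with $j<j_0$ contribute $O(1)$, by (1). By (2) and \eqref{block}, the block $nj_0\leq j<(n+1)j_0$ contributes $O(n^{-1}N^{-\eta}\log N)$. The sum over $1\leq n\leq N$ is $O(N^{-\eta}\log^2N)$.
\end{proof}

\subsection{The repelling system}

\begin{proof}[Proof of Theorem \ref{large}]
Let $q>P$, and choose $\eta$ with $(2-\eta)q/(q+1)>s$. Put $\lambda_N=\omega\kappa^{1/q^2}\in\D$, using the principal root, and write $F_N=f_{\lambda_N}$. Pass to a subsequence with $F_N\to g$, and apply Lemma \ref{limit}. Fix a vertex $u$ of period $p$. Put $G_N=F_N^{pq}$, $G=g^{pq}$ and $U_N=U_{F_N,u}$.

\smallskip
\textbf{Step 1. The local inverse.} Center a coordinate $z$ at the attracting point in $U_N$. Remove from $F_N^p$ the terms $z^k$ with $2\leq k\leq2q$ and $k\neq q+1$, by the usual polynomial changes of variable. These changes converge as $N\to\infty$, because $\lambda_N^k-\lambda_N\to\omega^k-\omega\neq0$. The coefficient of $z^{q+1}$ has a nonzero limit, since $g$ has exactly $q$ petals. After rescaling we have, uniformly in $N$,
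$$G_N(z)=\lambda_N^q\,z\Big(1+\frac{z^q}q+O(z^{2q})\Big).$$
Put $W=-z^{-q}$, and let $G_N^{-1}$ be the local inverse at $0$. Since $\lambda_N^{q^2}=\kappa$,
$$W\circ G_N^{-1}=\kappa W-1+E_N,\qquad E_N(z)=O(z^q).$$
So there are $C\geq 1$ and $R\geq4C$ such that $|E_N|\leq C/|W|$ and $|dE_N/dW|\leq C/|W|^2$ on the disk $\{|W|\geq R\}$ around $z=0$.

The parabolic cycle misses $\Gamma'(g)$, and $\Gamma'(F_N)\to\Gamma'(g)$. We may therefore take $R$ so large that $F_N^i$ maps this disk into $Y'_{\sigma^i(u)}(F_N)$, for $0\leq i<pq$ and large $N$. By \eqref{Yprime}, a point of the disk belongs to $U_N$ whenever its image under $G_N$ does.

\smallskip
\textbf{Step 2. A second inverse branch.} Let $\Omega$ be an immediate parabolic basin of $G$ at $0$. By Theorem \ref{RY}(3), there are points $x\in\partial\Omega\setminus\{0\}$ arbitrarily near $0$ with $G^n(x)=0$ for some $n$. By the flower theorem, the points near $0$ with $|\arg W|\leq3\pi/4$ are in the Fatou set of $g$. So we can fix such an $x$ with $\Re W(x)<-R-1$.

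The $g$-orbit of $x$ is pre-parabolic, so by Lemma \ref{limit} it avoids the critical points and $\Gamma'(g)$. Each $g^i(x)$ is joined to the corresponding parabolic point by a path through $g^i(\Omega)$, and this path misses $\Gamma'(g)$. Hence a fixed neighborhood of $g^i(x)$ lies in $Y'_{\sigma^i(u)}(F_N)$ for large $N$.

Take a small closed disk $\Delta$ around $z=0$. For large $N$, let $\chi_N$ be the branch of $G_N^{-n}$ that is defined near $\Delta$ and takes values near $x$. Then:
\begin{itemize}
\item $|\chi_N'|$ is bounded below on $\Delta$, independently of $N$;
\item $|W-W(x)|<1/4$ on $\chi_N(\Delta)$;
\item $\chi_N(\Delta\cap U_N)\subset U_N$, by \eqref{Yprime};
\item $\chi_N(\Delta)$ contains no periodic point of $F_N$ of period at most $M$, because $x$ is not periodic for $g$.
\end{itemize}

\smallskip
\textbf{Step 3. The limit set.} Consider the maps
$$\psi_j=G_N^{-j}\circ\chi_N\qquad(j_0\leq j\leq j_1).$$
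Lemma \ref{spiral} applies to the values $W_j$ of $W$ along the backward orbit of any point of $\chi_N(\Delta)$. It shows that the $\psi_j$ are defined and univalent on $\Delta$. Their images shrink to $0$ as $N\to\infty$, so they lie in the interior of $\Delta$. Parts (1) and (2) of the lemma show that $G_N^{-j}(\chi_N(\Delta))$ misses $\chi_N(\Delta)$ for $1\leq j\leq j_1$. As $G_N^{-1}$ is injective, the sets $\psi_j(\Delta)$ are pairwise disjoint.

By part (3), and since $|\kappa|^{j_1}\geq1/e$,
$$\Big|\frac{dW_j}{dW_0}\Big|\geq|\kappa|^j\prod_{i<j}\Big(1-\frac{2C}{|W_i|^2}\Big)\geq c>0 .$$
Also $|dz/dW|=q^{-1}|W|^{-1-1/q}$ and $|W_j|\leq3N$. Hence $|\psi_j'|\geq c'N^{-1-1/q}$ on $\Delta$, with $c'>0$ independent of $N$ and $j$. By Bowen's formula \cite{PU}, the limit set $X\subset J(F_N)$ of the system $\{\psi_j\}$ satisfies
$$\Hd X\geq\frac{\log(j_1-j_0+1)}{\log(N^{1+1/q}/c')}\ \longrightarrow\ \frac{(2-\eta)q}{q+1}>s .$$

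Each $\psi_j$ maps $\Delta\cap U_N$ into itself, and $0\in U_N$. So $X\subset\ov{U_N}\cap J(F_N)=\partial U_N$. The forward orbit of $X$ is a finite union of compact sets, and it contains no critical point. Every orbit in it visits $\chi_N(\Delta)$ infinitely often, so it contains no cycle of period at most $M$. Therefore the forward $B$-orbit of $\{u\}\times\phi_{F_N,u}^{-1}(X)$ is a compact invariant set of free points.

Carry out this construction for one vertex $u$ in each of the $m$ cycles, and take the union of the resulting sets. It shows that $F_N$ is $s$-thick for all large $N$ in the subsequence.
\end{proof}

\section{Proof of the main theorems}\label{sec-main}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main-local}]
Take roots of unity $\omega_n\to-1$ whose orders tend to infinity. By Theorem \ref{large}, there are $\lambda_n\to-1$ and $s_n\to2$ such that $f_{\lambda_n}$ is $s_n$-thick. Since $\partial\HH$ is compact, we may assume that $f_{\lambda_n}\to g_0\in\partial\HH$. By Lemma \ref{limit}, $g_0$ is geometrically finite and has $m$ parabolic cycles.

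Every neighborhood of $g_0$ is a neighborhood of $f_{\lambda_n}$ for large $n$. So for $1\leq l\leq l_*$, Theorem \ref{slice} gives
$$\Hd(\partial_{\rm LC}\HH\cap\mathfrak M_l,g_0)\geq\lim_{n\to\infty}\big(2(d-1-l)+ls_n\big)=2d-2 .$$
This is the real dimension of $\mathcal P_d$, so equality holds. This proves Theorem \ref{main-local}, and Theorem \ref{main} follows from it.
\end{proof}

\end{document}
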